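\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[On the local derivations of a line arrangement]
{On the local derivations of a line arrangement: a short proof of Dimca's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dimca has attached a local derivation $\tilde D_p$ to every multiple point $p$ of an arrangement of $d$ lines in the complex projective plane. He has shown that these derivations span the module of Jacobian syzygies in each degree $\geq d-3$, the sum being direct in degree $d-3$. We give a short proof of this result, see Theorem \ref{thmA}. It treats all the degrees at once, and uses only a Taylor expansion at each multiple point and a division of binary forms on each line. The same argument yields a direct sum decomposition in every degree $\geq d-3$, and with it Dimca's dimension formula, see Theorem \ref{thmB} and Corollary \ref{corC}.
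\end{abstract}

\maketitle

\section{Introduction}

We write $S=\C[x,y,z]=\oplus_k S_k$, with $S_k=0$ for $k<0$. Let
$$\A: f=\ell_1\ell_2\cdots \ell_d=0$$
be an arrangement of $d$ distinct lines $L_i:\ell_i=0$ in $\PP^2$. As in \cite{D}, we assume that $\A$ is not a pencil. The Jacobian syzygies of $f$ form the graded $S$-module
$$D_0(f)=\{\theta=a\partial_x+b\partial_y+c\partial_z \ : \ a,b,c\in S, \ \theta(f)=0\},$$
in which $\theta$ has degree $j$ when $a,b,c \in S_j$.

Let $p=(u:v:w)$ be a multiple point of $\A$, that is, a point lying on $m_p\geq 2$ of the lines. Let $f_{1p}$ be the product of the $\ell_i$ vanishing at $p$, and put $f_{2p}=f/f_{1p}$. The {\it local derivation} at $p$ is defined in \cite{D} by
$$\tilde D_p=f_{2p}D_p-\frac{D_p(f_{2p})}{d}E,$$
where $D_p=u\partial_x+v\partial_y+w\partial_z$ and $E=x\partial_x+y\partial_y+z\partial_z$. It is determined by $p$ up to a nonzero constant. Since $D_p(f_{1p})=0$ and $E(f)=d\cdot f$, it belongs to $D_0(f)_{d-m_p}$. All sums indexed by $p$ below run over the multiple points of $\A$.

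Our purpose is to give a simple proof of the main result of \cite{D}, stated there as Theorems 1.4 and 1.6.

\begin{thm}[Dimca]
\label{thmA}
Let $\A:f=0$ be an arrangement of $d$ lines in $\PP^2$, not a pencil.
\begin{enumerate}
\item For every $j\geq d-3$ one has
$$D_0(f)_j=\sum_p S_{j+m_p-d}\,\tilde D_p.$$
\item For $j=d-3$ this sum is direct, that is,
$$D_0(f)_{d-3}=\bigoplus_{p\,:\,m_p\geq 3} S_{m_p-3}\,\tilde D_p.$$
\end{enumerate}
\end{thm}

The proof in \cite{D}, the only earlier one known to us, has three parts. In degree $d-3$, spanning is deduced from a formula for $\dim D_0(f)_{d-3}$. This formula relies on the self-duality \cite{Se}, the Lefschetz property \cite{DP} and the resolution \cite{HS} of the Jacobian module, and on Schenck's regularity bound \cite{Sch}. Degree $d-2$ is treated by a deletion-restriction induction on $d$. The higher degrees follow by using \cite{Sch} again.

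The proof given here needs none of these results, no induction and no dimension count. We replace a derivation by a polynomial $1$-form. By subtracting multiples of the local derivations, we make this form vanish to order at least $m_p-1$ at every multiple point $p$. Along each line $L_i$ it is then divisible by $f/\ell_i$. This forces it to be a combination of the forms $f\cdot(\dd\ell_i/\ell_i-\dd\ell_1/\ell_1)$, and each of these corresponds to a multiple of a local derivation.

The argument gives more than Theorem \ref{thmA}. For $i=2,\ldots,d$ we put
$$\delta_i=\frac{f_{1q}}{\ell_1\ell_i}\,\tilde D_{q}\in D_0(f)_{d-2}, \quad \text{ where } q=L_1\cap L_i,$$
and we denote by $K\subset D_0(f)$ the submodule generated by $\delta_2,\ldots,\delta_d$.

\begin{thm}
\label{thmB}
Let $\lambda$ be a linear form vanishing at no multiple point of $\A$. Then for every $j\geq d-3$ one has
$$D_0(f)_j=K_j\oplus\bigoplus_{p\,:\,m_p\geq 3}\lambda^{j+3-d}S_{m_p-3}\,\tilde D_p$$
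and $\dim K_j=(j+1)(j+3-d)$.
\end{thm}

The dimension formula \cite[Theorem 1.1 (1)]{D}, which is the starting point of the original proof, now becomes a consequence. Here $\tau(\A)=\sum_p(m_p-1)^2$ is the total Tjurina number of $\A$.

\begin{cor}[Dimca]
\label{corC}
For every $j\geq d-3$ one has
\begin{align*}
\dim D_0(f)_j&=(j+1)(j+3-d)+\sum_p\binom{m_p-1}{2}\\
&=\tau(\A)+3\binom{j+2}{2}-\binom{d+j+1}{2}.
\end{align*}
\end{cor}

Several ideas used below come from earlier work. The passage from derivations to logarithmic $1$-forms in the sense of Saito \cite{Sa} is standard. Logarithmic $1$-forms attached to the codimension two flats of an arrangement were studied by Yuzvinsky \cite{Y}, who determined when they generate the whole module. The closest work to our approach is that of Dolgachev \cite[Sections 2--4]{Do}. He uses the adjoint ideal to define a subsheaf of $\Omega^1_{\PP^2}(\log \A)$, shows that it is the cokernel of an injection $\OO(-1)^{d-3}\to\OO^{d-1}$, and computes $h^0(\Omega^1_{\PP^2}(\log \A))$ by means of Chern classes. This amounts to the case $j=d-2$ of Corollary \ref{corC}, and our module $K$ is the elementary counterpart of his subsheaf. The syzygies of degree $d-2$ coming from the components of a curve, which here span $K_{d-2}$, are also known, see for instance \cite{DS}. Finally, the proof of directness in Theorem \ref{thmA} $(2)$ is Dimca's comparison of vanishing orders, transferred to $1$-forms.

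Section 2 contains the complete proof of Theorem \ref{thmA}. In Section 3 we deduce Theorem \ref{thmB} and Corollary \ref{corC}, and comment on the hypotheses.

\section{The proof of Theorem \ref{thmA}}

To a derivation $\theta=a\partial_x+b\partial_y+c\partial_z$ we attach the $1$-form
\begin{equation}
\label{eqOm}
\omega(\theta)=
\begin{vmatrix} \dd x&\dd y&\dd z\\ x&y&z\\ a&b&c\end{vmatrix}
=(yc-zb)\,\dd x+(za-xc)\,\dd y+(xb-ya)\,\dd z.
\end{equation}
The map $\omega$ is $S$-linear. A linear change of coordinates only multiplies it by a nonzero constant, so we may choose the coordinates freely. The contraction of $\omega(\theta)$ with $E$, obtained by substituting $x,y,z$ for $\dd x,\dd y,\dd z$, is zero. Moreover, {\it $\omega$ is injective on $D_0(f)$}. Indeed, $\omega(\theta)=0$ implies $x\theta=aE$, and applying both sides to $f$ gives $a=0$, hence $\theta=0$.

Put $F_i=f/\ell_i$. If $\theta\in D_0(f)_j$, then $\sum_i\theta(\ell_i)F_i=0$, so $\ell_i$ divides $\theta(\ell_i)$. In coordinates with $\ell_i=x$ this says that $x$ divides $a$, and \eqref{eqOm} gives the coefficientwise congruence
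\begin{equation}
\label{eqL}
\omega(\theta)\equiv r_i\,\dd\ell_i \pmod{\ell_i} \quad \text{ for some } r_i\in S_{j+1}.
\end{equation}

Put $\omega_p=\omega(\tilde D_p)$. As $\omega(E)=0$, in coordinates with $D_p=\partial_z$, and so $p=(0:0:1)$, we have
\begin{equation}
\label{eqP}
\omega_p=f_{2p}\,(y\,\dd x-x\,\dd y).
\end{equation}
For a homogeneous $1$-form $\eta$, let $\ord_p\eta$ be the smallest order of vanishing at $p$ of its three coefficients. Following the classical terminology for curves, we say that $\eta$ is {\it adjoint at $p$} if $\ord_p\eta\geq m_p-1$. If $q\neq p$ is another multiple point, at most one line through $q$ contains $p$, so at least $m_q-1$ factors of $f_{2p}$ vanish at $q$. Hence
\begin{equation}
\label{eqOrd}
\ord_p\omega_p=1, \ \text{ and $\omega_p$ is adjoint at every multiple point } q\neq p.
\end{equation}

\begin{lem}
\label{lem1}
Let $\theta\in D_0(f)_j$ with $j\geq d-3$, and let $p$ be a multiple point. Then there is $P_p\in S_{j+m_p-d}$ such that $\omega(\theta)-P_p\,\omega_p$ is adjoint at $p$.
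\end{lem}

\proof
Take coordinates as in \eqref{eqP}, put $m=m_p$ and write
$$\omega(\theta)=A\,\dd x+B\,\dd y+C\,\dd z, \quad \text{ so that } \quad xA+yB+zC=0.$$
For each of the $m$ lines $L_i$ through $p$, the form $\dd\ell_i$ does not involve $\dd z$, so $\ell_i$ divides $C$ by \eqref{eqL}. Now set $z=1$ in all the polynomials. We get
$$xA+yB=-C\in (x,y)^m.$$
Let $A_0$ and $B_0$ be the sums of the terms of degree $\leq m-2$ in $A$ and in $B$. Then $xA_0+yB_0=0$, and therefore $A_0=yh$ and $B_0=-xh$ for some $h\in\C[x,y]$.

Since $f_{2p}(p)\neq 0$, we can expand $h/f_{2p}$ as a power series at the origin. Let $P$ be the sum of its terms of degree $\leq m-3$, with $P=0$ if $m=2$. Then $h-Pf_{2p}\in(x,y)^{m-2}$, so the three polynomials
$$A-yPf_{2p}, \quad B+xPf_{2p}, \quad C$$
lie in $(x,y)^{m-1}$. As $m-3\leq j+m-d$, there is $P_p\in S_{j+m-d}$ with $P_p(x,y,1)=P$, and by \eqref{eqP} it has the required property.
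\endproof

The next lemma is a version for $1$-forms of the classical fact that $F_1,\ldots,F_d$ generate the adjoint ideal of a union of lines.

\begin{lem}
\label{lem2}
Let $\theta\in D_0(f)_j$ be such that $\omega(\theta)$ is adjoint at every multiple point. Then
$$\omega(\theta)=\sum_{i=1}^d h_iF_i\,\dd\ell_i \quad\text{ for some } h_i\in S_{j+2-d} \text{ with } \sum_{i=1}^d h_i=0.$$
\end{lem}

\proof
The zeros of the binary form $F_i|_{L_i}$ are the multiple points $p\in L_i$, with multiplicities $m_p-1$. By \eqref{eqL} and the hypothesis, $r_i|_{L_i}$ vanishes at these points to at least the same orders. Hence $r_i\equiv h_iF_i \pmod{\ell_i}$ for some $h_i\in S_{j+2-d}$. Since $\ell_i$ divides $F_k$ for $k\neq i$, the difference
$$\omega(\theta)-\sum_k h_kF_k\,\dd\ell_k$$
is divisible by every $\ell_i$, and hence by $f$. As $\A$ is not a pencil, $\dd x,\dd y,\dd z$ are linear combinations of the $\dd\ell_i$, so this difference equals $f\sum_i g_i\,\dd\ell_i$ for some $g_i\in S_{j+1-d}$. Replacing $h_i$ by $h_i+g_i\ell_i$ gives the stated expression for $\omega(\theta)$. Contracting it with $E$ gives $0=f\sum_ih_i$.
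\endproof

\subsection{The proof of claim (1)}
\label{sub1}
Let $\theta\in D_0(f)_j$ with $j\geq d-3$. Choose the polynomials $P_p$ as in Lemma \ref{lem1} and put
$$\theta'=\theta-\sum_pP_p\tilde D_p.$$
By Lemma \ref{lem1} and \eqref{eqOrd}, the form $\omega(\theta')$ is adjoint at every multiple point. So Lemma \ref{lem2} gives
$$\omega(\theta')=\sum_{i=2}^d h_i\,(F_i\,\dd\ell_i-F_1\,\dd\ell_1) \quad \text{ with } h_i\in S_{j+2-d}.$$
Fix $i\geq 2$, let $q=L_1\cap L_i$, and take coordinates with $\ell_i=x$, $\ell_1=y$ and $D_q=\partial_z$. By \eqref{eqP} we have, up to a nonzero constant,
\begin{equation}
\label{eqK}
F_i\,\dd\ell_i-F_1\,\dd\ell_1=\frac{f}{xy}\,(y\,\dd x-x\,\dd y)=\frac{f_{1q}}{\ell_1\ell_i}\,\omega_q=\omega(\delta_i).
\end{equation}
Since $\omega$ is injective on $D_0(f)$, we get $\theta'\in\sum_i S_{j+2-d}\,\delta_i$. Each $\delta_i$ is a polynomial multiple of a local derivation, and the claim follows.
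\qed

\subsection{The proof of claim (2)}
\label{sub2}
Suppose that $\sum_pP_p\tilde D_p=0$ with $P_p\in S_{m_p-3}$. By \eqref{eqOrd}, the form $P_p\,\omega_p=-\sum_{q\neq p}P_q\,\omega_q$ is adjoint at $p$, so $P_p$ vanishes at $p$ to order at least $m_p-2$. This exceeds its degree, hence $P_p=0$.
\qed

\section{The proofs of Theorem \ref{thmB} and of Corollary \ref{corC}}

\subsection{The proof of Theorem \ref{thmB}}
In the proof of Lemma \ref{lem1} we may take $z$ proportional to $\lambda$, and then $P_p\in\lambda^{j+3-d}S_{m_p-3}$. We saw in \ref{sub1} that $\theta'\in K_j$. Hence the listed subspaces span $D_0(f)_j$.

Each $F_i$ vanishes to order at least $m_p-1$ at each multiple point $p$. So by \eqref{eqK} the forms in $\omega(K_j)$ are adjoint at every multiple point. Consider a relation
$$\kappa+\sum_p\lambda^{j+3-d}Q_p\tilde D_p=0 \quad\text{ with } \kappa\in K_j \text{ and } Q_p\in S_{m_p-3}.$$
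Since $\lambda(p)\neq 0$, the argument in \ref{sub2} gives $Q_p=0$ for all $p$, and then $\kappa=0$. Thus the sum is direct.

To compute $\dim K_j$, put $e=j+2-d\geq -1$. By \eqref{eqK}, the space $\omega(K_j)\cong K_j$ is the image of
$$\Big\{(h_i)\in (S_e)^d \ : \ \sum_i h_i=0\Big\}$$
under the map $(h_i)\mapsto\sum_i h_iF_i\,\dd\ell_i$. If $(h_i)$ is in the kernel, reduction modulo $\ell_i$ shows that $h_i=g_i\ell_i$ with $g_i\in S_{e-1}$, and then $\sum_i g_i\,\dd\ell_i=0$. Conversely, this last equation implies $\sum_i g_i\ell_i=0$ by contraction with $E$, so each of its solutions gives an element of the kernel. The constant forms $\dd\ell_i$ span a space of dimension $3$, so the solutions form a space of dimension $(d-3)\dim S_{e-1}$. Therefore
$$\dim K_j=(d-1)\binom{e+2}{2}-(d-3)\binom{e+1}{2}=(e+d-1)(e+1),$$
which equals $(j+1)(j+3-d)$.
\qed

\subsection{The proof of Corollary \ref{corC}}
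The first equality follows from Theorem \ref{thmB}, as $\dim S_{m_p-3}=\binom{m_p-1}{2}$. Counting pairs of lines gives $\sum_p\binom{m_p}{2}=\binom d2$, and hence $\sum_p\binom{m_p-1}{2}=\tau(\A)-\binom d2$. The second equality now follows from the identity
$$(j+1)(j+3-d)-\binom d2=3\binom{j+2}{2}-\binom{d+j+1}{2}.$$
\qed

\begin{rk}
(i) Every $\tilde D_p$ has degree at most $d-2$. So Theorem \ref{thmA} reproves that $D_0(f)$ is generated in degrees $\leq d-2$, a consequence of \cite{Sch} which is an input in \cite{D}.

\noindent (ii) For $j\geq d-2$ the sum in Theorem \ref{thmA} $(1)$ need not be direct. For $f=xyz$, the local derivations $x\partial_x-E/3$, $y\partial_y-E/3$ and $z\partial_z-E/3$ add up to zero.

\noindent (iii) The bound $d-3$ cannot be lowered. Ziegler \cite{Z} found two arrangements of $9$ lines with the same combinatorics and with only double and triple points, such that $D_0(f)_5\neq 0$ for one of them and $D_0(f)_5=0$ for the other. All their local derivations have degree at least $6$. The same example is quoted in \cite[Theorem 1.1 (2)]{D} to show that $\dim D_0(f)_{d-4}$ is not combinatorial. It plays no role in the proofs above.

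\noindent (iv) For a pencil, say $f\in\C[x,y]$ with $d \geq 2$, the module $D_0(f)$ is free with basis $\tilde D_p=\partial_z$ and $f_y\partial_x-f_x\partial_y$. So Theorem \ref{thmA} $(2)$ and Corollary \ref{corC} remain true, while Theorem \ref{thmA} $(1)$ fails for $j\geq d-1$.
\end{rk}

\end{document}
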